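\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\hN}{{\hat N}}
\newcommand{\he}{{\hat\eta}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}
\newcommand{\wto}{\stackrel{w}{\longrightarrow}}

\begin{document}

\begin{center}
{\bf SHARP SEMICIRCULAR APPROXIMATION ON THE FREE POISSON CHAOS:}\\
{\bf A FOURTH MOMENT THEOREM WITHOUT TAMENESS}
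\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: Let $F$ be a self--adjoint multiple integral of unit variance with respect to a centered free Poisson measure. We prove that the law of $F$ is within $3\sqrt{\varphi(F^4)-2}$ of the semicircular law in the Kolmogorov distance, and within $18\sqrt{\varphi(F^4)-2}$ in the quadratic Wasserstein distance. The kernel is only required to be square--integrable, the order is arbitrary, and the exponent is optimal in every order. This strengthens the fourth moment theorem of Bourguin and Peccati (2014), which is qualitative and restricted to tamed sequences. The same bounds hold on the Wigner chaos, where they improve C\'ebron's estimate $q^{3/4}(\varphi(F^4)-2)^{1/4}$. In a fixed order we also obtain: (i) a Lindeberg condition that is necessary and sufficient for weak semicircular convergence, (ii) a Lyapunov condition that is necessary and sufficient for convergence of all moments, and (iii) a transfer principle from classical to free Poisson integrals, with no assumption on signs or on higher moments.}

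\section{Introduction}

Let $Z=\R^d$ carry the Lebesgue measure. Let $\hN$ be a centered free Poisson measure and $S$ a semicircular measure on $Z$, and let $\he$ and $W$ be their classical analogues, a compensated Poisson measure and a Gaussian measure. The multiple integrals of $f\in L^2(Z^q)$ against these four measures are written $I_q^{\hN}(f)$, $I_q^S(f)$, $I_q^{\he}(f)$ and $I_q^W(f)$. The first two are self--adjoint when $f$ is {\it mirror symmetric}, that is, when $f(t_1,\dots,t_q)=\overline{f(t_q,\dots,t_1)}$. We write $\varphi$ for the trace, $\sigma$ for the standard semicircular law, and $\wto$ for weak convergence of laws.

Following \cite{BP}, call a sequence $\{f_n\}$ {\it tamed} if each $f_n$ is bounded with bounded support, and if every integral obtained from a tensor power of $|f_n|$ by identifying variables (never two of the same factor) remains bounded in $n$. Our starting point is a result of Bourguin and Peccati.

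\begin{theorem}[See \cite{BP}]\label{t:BP}
Fix $q\ge2$.
\begin{itemize}
\item[\rm(A)] For a tamed sequence of mirror symmetric kernels with $\|f_n\|\to1$, all moments of $I_q^{\hN}(f_n)$ converge to those of $\sigma$ if and only if $\varphi(I_q^{\hN}(f_n)^4)\to2$.
\item[\rm(B)] There are symmetric kernels $g_n$, with $\|g_n\|\to 1$, for which $I_q^{\hN}(g_n)$ has a semicircular limit and $I_q^{\he}(g_n)$ has a centered Poisson limit.
\end{itemize}
\end{theorem}

Part (A) is the Poisson version of the fourth moment theorem of Kemp, Nourdin, Peccati and Speicher \cite{KNPS}. It was later extended to vectors \cite{Bo16} and to free Poisson limits \cite{Bo15,GF}. For $q\ge2$, we know of no version valid for general kernels, and of no rate of convergence. More is known in neighbouring settings. On the classical Poisson chaos, fourth moment bounds were proved in \cite{DP}, and freed from regularity assumptions in \cite{DVZ,Zh}. A Kolmogorov bound for freely infinitely divisible laws, which covers the case $q=1$, is given in \cite{AJ}. On the Wigner chaos, bounds in a smooth distance were obtained in \cite{KNPS} for $q=2$ and in \cite{BC} for fully symmetric kernels. For a general self--adjoint $F=I_q^S(f)$ of unit variance, the best estimate we know is due to C\'ebron \cite{Ce}:
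\begin{equation}\label{e:cebron}
W_2(F,\sigma)\le q^{3/4}\big(\varphi(F^4)-2\big)^{1/4}.
\end{equation}
It improves to $q^{1/2}(\varphi(F^4)-2)^{1/2}$ under full symmetry. The same two exponents appear in the recent work \cite{CL} on sums of two Wigner integrals.

This paper addresses the following question: {\it what governs the distance between a free Poisson integral and $\sigma$, when nothing is assumed on the kernel beyond square--integrability and mirror symmetry?} The answer involves one new object. If one of the $q$ variables of $f$ is frozen at a point $t$, the variables on its left and those on its right define a Hilbert--Schmidt kernel. Let $\nu_f$ be the counting measure of the non--zero singular values of this kernel, integrated over $t$ and summed over the $q$ positions; see \eqref{e:nu}. For $q=1$, $\nu_f$ is the image of the Lebesgue measure under $|f|$, restricted to $(0,\infty)$.

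\begin{theorem}\label{t:main}
All kernels below are mirror symmetric elements of $L^2(Z^q)$ of norm one, and $q\ge1$ is arbitrary.
\begin{itemize}
\item[\rm(A)] {\rm(Fourth moment bounds)} If $F=I_q^{\hN}(f)$ or $F=I_q^S(f)$, then
\[
\dK(F,\sigma)\le3\sqrt{\varphi(F^4)-2},\qquad W_2(F,\sigma)\le18\sqrt{\varphi(F^4)-2}.
\]
\item[\rm(B)] {\rm(Lindeberg criterion)} For fixed $q$, one has $I_q^{\hN}(f_n)\wto\sigma$ if and only if $\|f_n\cont{k}f_n\|\to0$ for $1\le k\le q-1$ and
\begin{equation}\label{e:lind}
\int_{(\varepsilon,\infty)}x^2\,\nu_{f_n}(dx)\to0\quad\text{for every }\varepsilon>0.
\end{equation}
The same equivalence holds for convergence of all moments, with \eqref{e:lind} replaced by the condition that $\int x^p\,d\nu_{f_n}\to0$ for every $p>2$.
\item[\rm(C)] {\rm(Transfer principle)} For fixed $q$ and real symmetric kernels,
\[
I_q^{\he}(f_n)\wto\mathcal N(0,q!)\quad\Longrightarrow\quad I_q^{\hN}(f_n)\wto\sigma\quad\Longrightarrow\quad I_q^{W}(f_n)\wto\mathcal N(0,q!).
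\]
\end{itemize}
\end{theorem}

By Part (A), convergence of the fourth moment alone forces weak convergence to $\sigma$, even if the orders tend to infinity. On the Wigner chaos, Part (A) doubles the exponent in \eqref{e:cebron} and removes the dependence on $q$. The exponent $1/2$ is optimal for both distances on every free Poisson chaos and on every Wigner chaos of even order. We do not claim optimality for odd Wigner orders, nor for the constants.

Part (B) applies even when the fourth moments are infinite. It comes from a two--sided estimate of $W_2$ (Theorem \ref{t:two}). Its last assertion contains Theorem \ref{t:BP}--(A) and identifies the exact substitute for tameness. Some substitute is needed for that mode of convergence: the fourth moment may tend to $2$ while the eighth diverges.

The first implication in Part (C) was proved in \cite[Section 5]{BP} for tamed sequences, with non--negative kernels if $q\ge2$. The passage from $\he$ to $W$ was proved in \cite{DVZ} under convergence of the classical fourth moments.

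The proofs use neither diagram formulae nor Stein kernels. They rest on two facts.
\begin{itemize}
\item[--] On the orthonormal sequence $I_{nq}(f^{\otimes n})$, $n\ge0$, multiplication by $F$ obeys the recurrence of the Tchebycheff polynomials, up to errors of norm exactly $\sqrt{\varphi(F^4)-2}$. These errors are almost orthogonal for reasons of degree. This gives Part (A).
\item[--] Truncating the spectrum of $I_q^{\hN}(f)$ is equivalent, up to constants, to truncating the singular values counted by $\nu_f$. This gives Part (B).
\end{itemize}

Section \ref{s:pre} collects background material. Section \ref{s:alg} relates free integrals to the singular values of their kernels. Parts (A) and (B) are proved in Section \ref{s:lim}. Section \ref{s:tr} contains the proof of Part (C) and the examples showing sharpness. Two operator--theoretic proofs are postponed to Section \ref{s:proofs}.

\section{Elements of non--commutative integration}\label{s:pre}

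\noindent{\bf Random variables.} Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\varphi$. We refer to \cite{PX} for the spaces $L^p(\varphi)$. A self--adjoint $X\in L^2(\varphi)$ is a possibly unbounded operator affiliated with $\A$. Its law is $\mu_X(E)=\varphi(\ind_E(X))$, and $\varphi(|X|^p)=\int|x|^pd\mu_X\in[0,\infty]$. The conditional expectation onto a von Neumann subalgebra is an orthogonal projection on $L^2(\varphi)$ and a contraction on every $L^p(\varphi)$. Inner products are linear in the first argument. We write $\tau_c(x)=\max(-c,\min(x,c))$, so that $|x-\tau_c(x)|=(|x|-c)_+$.

\medskip
\noindent{\bf Distances.} The Kolmogorov distance $\dK$ is the uniform distance between distribution functions. The Wasserstein distance $W_2$ is the least $L^2$ distance between classical random variables with the given laws, and it equals the $L^2(0,1)$ distance between quantile functions. A random variable in the argument of a distance stands for its law. Convergence in $W_2$ is equivalent to weak convergence together with convergence of second moments. For self--adjoint $X,Y\in L^2(\varphi)$ and a law $\rho$ carried by $[-c,c]$,
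\begin{equation}\label{e:W}
W_2(X,Y)\le\|X-Y\|_2,\qquad\|(|X|-c)_+\|_2\le W_2(X,\rho).
\end{equation}
The first bound comes from the coupling $E\times E'\mapsto\varphi(\ind_E(X)\ind_{E'}(Y))$ (see \cite{BV}), and the second is immediate.

\medskip
\noindent{\bf Semicircular law.} The density of $\sigma$ is $(2\pi)^{-1}\sqrt{4-x^2}\le1/\pi$ on $[-2,2]$. For $z\notin[-2,2]$, its Cauchy transform $w=w(z)=\int(z-x)^{-1}\sigma(dx)$ is the root of $w+w^{-1}=z$ with $|w|<1$. Differentiating this equation, and taking its imaginary part, gives for non--real $z$
\begin{equation}\label{e:w}
\frac{d}{dz}\,\frac{w^3}{3}=-\frac{w^4}{1-w^2},\qquad\frac{|w|^2}{1-|w|^2}=\frac{|\operatorname{Im}w|}{|\operatorname{Im}z|}\le\frac1{|\operatorname{Im}z|}.
\end{equation}

\noindent{\bf Singular values.} A Hilbert--Schmidt operator $T$ has singular values $s_1(T)\ge s_2(T)\ge\cdots$ and Schatten norms $\|T\|_{(p)}=(\sum_is_i(T)^p)^{1/p}$. Composing $T$ with a contraction, on either side, does not increase any $s_i(T)$. We also use Mirsky's inequality \cite{Mi}, which extends from matrices by finite--rank approximation:
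\begin{equation}\label{e:mirsky}
\sum_i\big(s_i(T)-s_i(T')\big)^2\le\|T-T'\|_{(2)}^2.
\end{equation}

\section{Free Poisson multiple integrals as operators}\label{s:alg}

\subsection{Notation and product formula}

Let $\M$ be $\hN$ or $S$, let $\A$ be the von Neumann algebra generated by $\M$, and write $I_q=I_q^{\M}$. The norm $\|f\|$ of a kernel is its $L^2$ norm. Let $\mathscr E_q$ be the space of {\it elementary} kernels, spanned by the indicators of products of $q$ bounded Borel sets, and let $\mathscr E_0=L^2(Z^0)=\mathbb C$. If $s$ is a string of variables, $\check s$ is the reversed string, and $f^*(s)=\overline{f(\check s)}$. The two kinds of contraction are
\[
f\cont{k}g\,(x,y)=\int_{Z^k}f(x,\check s)g(s,y)\,ds,\qquad
f\star_k^{k-1}g\,(x,t,y)=\int_{Z^{k-1}}f(x,t,\check s)g(s,t,y)\,ds,
\]
where $t\in Z$ and $f\cont{0}g=f\otimes g$.

We take the following facts from \cite[Section 3]{BP} and \cite{BS}. The map $\bigoplus_qI_q$ is unitary from the Fock space $\bigoplus_{q\ge0}L^2(Z^q)$ onto $L^2(\varphi)$, and $I_q(f)^*=I_q(f^*)$. If any two of the bounded sets $E_1,\dots,E_q$ are equal or disjoint, then $I_q(\ind_{E_1\times\dots\times E_q})$ is a polynomial in the $\M(E_i)$. In particular, $I_q(\mathscr E_q)\subset\A$. For $f\in\mathscr E_m$ and $g\in\mathscr E_n$,
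\begin{equation}\label{e:prod}
I_m(f)I_n(g)=\sum_{k=0}^{m\wedge n}I_{m+n-2k}(f\cont{k}g)+\sum_{k=1}^{m\wedge n}I_{m+n-2k+1}(f\star_k^{k-1}g),
\end{equation}
where the second sum is omitted if $\M=S$. For fixed $g\in\mathscr E_n$ both sides are $L^2$--continuous in $f$, so \eqref{e:prod} holds for all $f\in L^2(Z^m)$ and $g\in\mathscr E_n$. We identify $L^2(\varphi)$ with the Fock space, on which $\A$ acts by left multiplication.

\subsection{Singular values and the fourth moment}

Let $f\in L^2(Z^q)$ and $t\in Z$. Consider the integral operators
\begin{align*}
A_k(f)&:L^2(Z^k)\to L^2(Z^{q-k})&&\text{with kernel }(x,s)\mapsto f(x,\check s),&&0\le k\le q,\\
B_k(f,t)&:L^2(Z^{k-1})\to L^2(Z^{q-k})&&\text{with kernel }(x,s)\mapsto f(x,t,\check s),&&1\le k\le q.
\end{align*}
They satisfy $\|A_k(f)\|_{(2)}^2=\int_Z\|B_k(f,t)\|_{(2)}^2dt=\|f\|^2$. Define a measure on $(0,\infty)$ by
\begin{equation}\label{e:nu}
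\nu_f(E)=\sum_{k=1}^q\int_Z\#\{i:s_i(B_k(f,t))\in E\}\,dt,
\end{equation}
so that $\int x^2d\nu_f=q\|f\|^2$. We also set
\[
K_S(f)=\sum_{k=1}^{q-1}\|A_k(f)\|_{(4)}^4,\quad K_{\hN}(f)=K_S(f)+\int x^4d\nu_f,\quad\beta(f)=\max_k\operatorname*{ess\,sup}_t\|B_k(f,t)\|_{\op}.
\]
The functionals $K_{\M}^{1/4}$ and $\beta$ are seminorms with values in $[0,\infty]$. They are invariant under $f\mapsto f^*$, because $A_k(f^*)=A_{q-k}(f)^*$ and $B_k(f^*,t)=B_{q-k+1}(f,t)^*$. If $f=f^*$, the operators $A_k(f)A_k(f)^*$ and $B_k(f,t)B_k(f,t)^*$ have kernels $f\cont{k}f(x,\check y)$ and $f\star_k^{k-1}f(x,t,\check y)$. Hence
\begin{equation}\label{e:K}
K_S(f)=\sum_{k=1}^{q-1}\|f\cont{k}f\|^2,\qquad\int x^4d\nu_f=\sum_{k=1}^q\|f\star_k^{k-1}f\|^2.
\end{equation}

Let $\mathcal Q_n$ be the set of dyadic cubes of side $2^{-n}$ in $[-n,n)^d$, and let $\Pi_n$ be the orthogonal projection of $L^2(Z)$ onto the span of their indicators. The next lemma extends an identity of \cite{BP,KNPS} to all kernels. Its proof is a free version of the martingale approximation used by Zheng \cite{Zh}.

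\begin{lemma}\label{l:four}
Let $f=f^*\in L^2(Z^q)$ and $f^{(n)}=\Pi_n^{\otimes q}f$. Then $f^{(n)}$ is elementary and mirror symmetric, $f^{(n)}\to f$ in $L^2$, and $K_{\M}(f^{(n)})\to K_{\M}(f)$. Moreover, in $[0,\infty]$,
\begin{equation}\label{e:four}
\varphi(I_q(f)^4)=2\|f\|^4+K_{\M}(f).
\end{equation}
\end{lemma}

\begin{proof}
Only the last two claims need an argument. The operator $A_k(f^{(n)})$ is a compression of $A_k(f)$. For $t\in Q\in\mathcal Q_n$, the operator $B_k(f^{(n)},t)$ is a compression of the average of $B_k(f,\cdot)$ over $Q$, and it vanishes for other $t$. By convexity, $K_{\M}(f^{(n)})\le K_{\M}(f)$. By Fatou's lemma, $K_{\M}$ is lower semicontinuous on $L^2(Z^q)$. Thus $K_{\M}(f^{(n)})\to K_{\M}(f)$.

Let $\A_n$ be generated by $\{\M(Q):Q\in\mathcal Q_n\}$. Step kernels built on $\mathcal Q_n$ are stable under both contractions. So the polynomials in these generators are exactly the finite sums of integrals of such kernels, and $I_q(f^{(n)})$ is the conditional expectation of $I_q(f)$ onto $\A_n$. Therefore $\varphi(I_q(f^{(n)})^4)\le\varphi(I_q(f)^4)$. Since the laws converge weakly by \eqref{e:W}, the fourth moments converge. Finally, \eqref{e:four} holds for $f^{(n)}$ by \eqref{e:prod}, \eqref{e:K} and orthogonality, and it passes to the limit.
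\end{proof}

\subsection{Truncations and spectral bounds}

In this subsection $\M=\hN$. The next two statements are proved in Section \ref{s:proofs}. The first says that all the operators $B_k(f,t)$ can be truncated simultaneously.

\begin{prop}[Truncation]\label{p:trunc}
Let $f=f^*\in L^2(Z^q)$ and $\lambda>0$. There is $g=g^*\in L^2(Z^q)$ with $\|g\|\le\|f\|$, $\beta(g)\le\lambda$, and
\[
\|f-g\|^2\le\int_{(\lambda,\infty)}x^2d\nu_f,\qquad K_{\hN}(g)\le K_S(f)+\int(x\wedge\lambda)^4d\nu_f.
\]
\end{prop}

\begin{prop}[Spectral bounds]\label{p:spec}
Let $q\ge1$.
\begin{itemize}
\item[\rm(i)] If $g\in L^2(Z^q)$ and $\beta(g)<\infty$, then $I_q(g)\in\A$ and $\|I_q(g)\|_{\op}\le(q+1)\|g\|+q\beta(g)$.
\item[\rm(ii)] If $X\in\A$ has the expansion $X=\sum_mI_m(g_m)$ in $L^2(\varphi)$, then $\beta(g_q)\le2\|X\|_{\op}$.
\end{itemize}
\end{prop}

\begin{corollary}\label{c:ros}
Let $p>2$, $f=f^*$, $\|f\|=1$ and $F=I_q(f)$. For a finite constant $C_{p,q}$,
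\[
\frac{2^{2-p}}q\int x^pd\nu_f\le\varphi(|F|^p)\le C_{p,q}\Big(1+\int x^pd\nu_f\Big).
\]
\end{corollary}

\begin{proof}
Let $\lambda>0$, and let $g$ be the $q$th kernel of $\tau_\lambda(F)$. Then $\beta(g)\le2\lambda$, so \eqref{e:mirsky} gives
\[
\int(x-2\lambda)_+^2d\nu_f\le q\|f-g\|^2\le q\,\varphi\big((|F|-\lambda)_+^2\big).
\]
For $\lambda\ge1$, the kernel given by Proposition \ref{p:trunc} has an integral of operator norm at most $(2q+1)\lambda$. So \eqref{e:W} gives
\[
\varphi\big((|F|-(2q+1)\lambda)_+^2\big)\le\int_{(\lambda,\infty)}x^2d\nu_f.
\]
For $\lambda<1$ the left side is at most $1$. Now integrate both inequalities against $\lambda^{p-3}d\lambda$, using that $\int_0^\infty(x-a\lambda)_+^2\lambda^{p-3}d\lambda=c_pa^{2-p}x^p$ for $a,x>0$, with $0<c_p<\infty$.
\end{proof}

\begin{remark}
Proposition \ref{p:spec}--(i) is a Haagerup--type inequality. The Wigner case, $\|I_q^S(g)\|_{\op}\le(q+1)\|g\|$, is \cite[Theorem 5.3.4]{BS}, and an inequality of this type for free Poisson algebras over a finite weight is in \cite{Ya}. Proposition \ref{p:spec} and Corollary \ref{c:ros} are continuous analogues of the results on reduced free products of Ricard and Xu \cite{RX} and of Junge, Parcet and Xu \cite{JPX}.
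\end{remark}

\section{Semicircular approximation of free multiple integrals}\label{s:lim}

\subsection{Fourth moment bounds}

The following elementary lemma is the reason why the order $q$ disappears from the estimates.

\begin{lemma}\label{l:rec}
Let $f=f^*\in\mathscr E_q$, $\|f\|=1$, $F=I_q^{\M}(f)$ and $\kappa=\varphi(F^4)-2$. The vectors $u_0=1$ and $u_n=f^{\otimes n}$, $n\geq 1$, are orthonormal, and
\begin{equation}\label{e:rec}
Fu_0=u_1,\qquad Fu_n=u_{n+1}+u_{n-1}+v_n\quad(n\ge1),
\end{equation}
where
\[
\|v_n\|^2=\kappa,\qquad\langle v_n,v_m\rangle=0\ \text{ if }|n-m|\ge2,\qquad\langle v_n,u_m\rangle=\varphi(F^3)\ind_{\{n=m\}}.
\]
In particular, $|\varphi(F^3)|\le\sqrt\kappa$.
\end{lemma}

\begin{proof}
Let $r=\sum_{k=1}^{q-1}f\cont{k}f+\sum_{k=1}^qf\star_k^{k-1}f$, without the second sum if $\M=S$. The summands have distinct degrees in $\{1,\dots,2q-1\}$, so $\|r\|^2=\kappa$ by \eqref{e:K} and \eqref{e:four}. A contraction of $f$ with $f^{\otimes n}$ involves only the first factor of $f^{\otimes n}$, and $f\cont{q}f=1$. Hence \eqref{e:prod} gives \eqref{e:rec} with $v_n=r\otimes u_{n-1}$, and $\|v_n\|=\|r\|$. The degrees occurring in $v_n$ lie strictly between $(n-1)q$ and $(n+1)q$, while $u_m$ has degree $mq$. This gives the orthogonality relations. Lastly, $\langle v_n,u_n\rangle=\langle r,f\rangle=\langle Fu_1,u_1\rangle=\varphi(F^3)$.
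\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}--(A)]
In Steps 1--4 we assume that $f$ is elementary, so that $F$ is bounded, and we use the notation of Lemma \ref{l:rec}.

\medskip
\noindent{\it Step 1: the Cauchy transform.} For non--real $z$, put $R(z)=(z-F)^{-1}$ and $G(z)=\langle R(z)u_0,u_0\rangle=\int(z-x)^{-1}\mu_F(dx)$. We claim that, with $w=w(z)$,
\begin{equation}\label{e:G}
\Big|G(z)-w-\varphi(F^3)\frac{w^4}{1-w^2}\Big|\le\frac{2\kappa}{(\operatorname{Im}z)^2}.
\end{equation}
Consider the norm--convergent series
\[
\xi(z)=\sum_{n\ge0}w^{n+1}u_n,\qquad\zeta(z)=\sum_{n\ge1}w^{n+1}v_n.
\]
By \eqref{e:rec}, $F\xi=(w^{-1}\xi-u_0)+w\xi+\zeta=z\xi-u_0+\zeta$. In other words,
\[
R(z)u_0=\xi(z)+R(z)\zeta(z).
\]
Using this identity first at $z$ and then at $\bar z$, we get
\[
G(z)=w+\langle\zeta(z),R(\bar z)u_0\rangle=w+\langle\zeta(z),\xi(\bar z)\rangle+\langle\zeta(z),R(\bar z)\zeta(\bar z)\rangle.
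\]
Since $w(\bar z)=\overline{w(z)}$, the middle term equals $\varphi(F^3)\sum_{n\ge1}w^{2n+2}=\varphi(F^3)w^4/(1-w^2)$. The $v_n$ with $n$ even are orthogonal, and so are those with $n$ odd. Hence, by \eqref{e:w},
\[
\|\zeta(z)\|^2\le2\kappa\sum_{n\ge1}|w|^{2n+2}\le\frac{2\kappa}{|\operatorname{Im}z|}.
\]
The same holds at $\bar z$, and $\|R(\bar z)\|_{\op}\le1/|\operatorname{Im}z|$. This proves \eqref{e:G}.

\medskip
\noindent{\it Step 2: the Kolmogorov distance.} We smooth with the Cauchy kernel, in the manner of Bai \cite{Bai}. Let $\Delta(x)=(\mu_F-\sigma)((-\infty,x])$ and $D=\sup|\Delta|$. For $y>0$, set
\[
\Delta_y(x)=\int_\R\frac{\Delta(x+yu)}{\pi(1+u^2)}\,du=\frac1\pi\int_\R\arctan\Big(\frac{x-t}y\Big)(\mu_F-\sigma)(dt).
\]
This tends to $0$ as $y\to\infty$. Differentiating in $y$, we find
\[
\Delta_y(x)=\frac1\pi\int_y^\infty\operatorname{Re}\,(G-w)(x+iv)\,dv.
\]
By \eqref{e:w}, the integral of $w^4/(1-w^2)$ along this half--line has modulus $|w(x+iy)|^3/3\le1/3$. So \eqref{e:G} yields
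\begin{equation}\label{e:smooth}
\sup_x|\Delta_y(x)|\le\frac1\pi\Big(\frac{\sqrt\kappa}3+\frac{2\kappa}y\Big).
\end{equation}
Let $a=1+\sqrt2=\tan(3\pi/8)$, so that the Cauchy law gives mass $3/4$ to $[-a,a]$. For $h\ge0$ we have $\Delta(x+h)\ge\Delta(x)-h/\pi$. Apply this with $h=(a+u)y$ when $|u|\le a$, and use $\Delta\ge-D$ otherwise. By the symmetry of the Cauchy law,
\[
\Delta_y(x+ay)\ge\frac34\Big(\Delta(x)-\frac{ay}\pi\Big)-\frac D4.
\]
In the same way, $-\Delta_y(x-ay)\ge\frac34(-\Delta(x)-ay/\pi)-D/4$. Taking suprema and using \eqref{e:smooth},
\[
\frac{\pi D}2\le\frac{\sqrt\kappa}3+\frac{2\kappa}y+\frac{3ay}4.
\]
Letting $y\downarrow\sqrt\kappa$ gives
\begin{equation}\label{e:D}
\pi D\le8.3\sqrt\kappa,
\end{equation}
and in particular $D\le3\sqrt\kappa$.

\medskip
\noindent{\it Step 3: the spectrum outside $[-2,2]$.} For $n\ge-1$ and real $x$, let $h_n(x)=(|x|-2)w(x)^{n+1}$ if $|x|>2$, and $h_n(x)=0$ otherwise. Then $xh_n=h_{n-1}+h_{n+1}$ for $n\ge0$. Since $|x|-2=(1-|w|)^2/|w|$ for $|x|>2$, we have for $n\ge1$
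\[
\sup|h_n|=\sup_{0<s<1}(1-s)^2s^n=\frac4{(n+2)^2}\Big(\frac n{n+2}\Big)^n\le\frac4{3(n+2)^2}.
\]
For $n\geq1$, put $\omega_n=h_{n-1}(F)u_n-h_n(F)u_{n-1}$. The two recurrences give
\[
\omega_1=h_{-1}(F)u_0,\qquad\omega_n-\omega_{n+1}=h_n(F)v_n.
\]
As $\omega_n\to0$, summation yields
\begin{equation}\label{e:tail}
\|(|F|-2)_+\|_2=\|\omega_1\|\le\sum_{n\ge1}\frac{4\sqrt\kappa}{3(n+2)^2}\le\frac23\sqrt\kappa.
\end{equation}

\noindent{\it Step 4: the Wasserstein distance.} Let $Q$ be the quantile function of $\sigma$, extended to $\R$ by the values $\pm2$. It is absolutely continuous, and
\[
\int_\R Q'(u)^2du=\int_{-2}^2\frac{2\pi\,dx}{\sqrt{4-x^2}}=2\pi^2.
\]
The law of $\tau_2(F)$ is carried by $[-2,2]$ and is at Kolmogorov distance at most $D$ from $\sigma$. Its quantile function therefore lies between $Q(\cdot-D)$ and $Q(\cdot+D)$. Hence
\[
W_2(\tau_2(F),\sigma)^2\le2\int_\R\big(Q(u+D)-Q(u)\big)^2du\le2D^2\int_\R Q'(u)^2du=4\pi^2D^2.
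\]
With \eqref{e:W}, \eqref{e:D} and \eqref{e:tail}, this gives $W_2(F,\sigma)\le(16.6+2/3)\sqrt\kappa\le18\sqrt\kappa$.

\medskip
\noindent{\it Step 5: general kernels.} Apply the two bounds to $f^{(n)}/\|f^{(n)}\|$. By Lemma \ref{l:four}, the fourth moments converge to $\varphi(F^4)$. By \eqref{e:W}, the laws converge to $\mu_F$ in $W_2$, so the Wasserstein bound passes to the limit. The Kolmogorov bound passes to the limit at the continuity points of the distribution function of $F$, and then holds everywhere by right--continuity.
\end{proof}

\subsection{Necessary and sufficient conditions}

From now on $\M=\hN$. The fourth cumulant $K_{\hN}(f)$ gives too much weight to large singular values. The right quantity for weak convergence is
\[
\Lambda(f)=K_S(f)+\int(x^2\wedge x^4)\,\nu_f(dx),
\]
which is finite for every square--integrable kernel.

\begin{theorem}\label{t:two}
Let $q\ge1$, $f=f^*\in L^2(Z^q)$, $\|f\|=1$ and $F=I_q^{\hN}(f)$. Then
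\[
\frac{\Lambda(f)}{352\,q^2}\le W_2(F,\sigma)\le22\sqrt{\Lambda(f)}.
\]
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda(f)$ and $\varepsilon=W_2(F,\sigma)$, and note that $\varepsilon\le2$.

\medskip
\noindent{\it Upper bound.} We may assume $\Lambda\le1/100$. Proposition \ref{p:trunc} with $\lambda=1$ gives $g$ with $\|f-g\|^2\le\Lambda$, $K_{\hN}(g)\le\Lambda$ and $0.9\le\|g\|\le1$. Let $\sigma'$ be the dilation of $\sigma$ by the factor $\|g\|$. By Theorem \ref{t:main}--(A) applied to $g/\|g\|$,
\[
\varepsilon\le\|f-g\|+W_2(I_q(g),\sigma')+W_2(\sigma',\sigma)\le\sqrt\Lambda+\frac{18\sqrt\Lambda}{\|g\|}+(1-\|g\|)\le22\sqrt\Lambda.
\]

\noindent{\it Lower bound.} Now let $g$ be the $q$th kernel of $\tau_2(F)$. It is mirror symmetric, $\|g\|\le1$, and $\|f-g\|\le\|F-\tau_2(F)\|_2\le\varepsilon$ by \eqref{e:W}. Thus $W_2(I_q(g),\sigma)\le2\varepsilon$. By Proposition \ref{p:spec}, $\beta(g)\le4$ and $\|I_q(g)\|_{\op}\le5q+1\le6q$. If $(U,V)$ is an optimal coupling of the law of $I_q(g)$ with $\sigma$, then
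\[
|\varphi(I_q(g)^4)-2|\le\E\big[|U-V|\,|U+V|\,(U^2+V^2)\big]\le4\varepsilon(36q^2+4).
\]
Also $2-2\|g\|^4\le8(1-\|g\|)\le8\varepsilon$. By \eqref{e:four}, $K_{\hN}(g)\le168q^2\varepsilon$.

The function $\psi(x)=x\wedge x^2$ is $2$--Lipschitz on $[0,\infty)$, so $\psi(x)\le y^2+2|x-y|$ for $x,y\geq0$. Since the singular values of $A_k(f)$ are at most $1$,
\[
\Lambda=\sum_{k=1}^{q-1}\sum_i\psi\big(s_i(A_k(f))\big)^2+\sum_{k=1}^q\int_Z\sum_i\psi\big(s_i(B_k(f,t))\big)^2dt.
\]
Compare each singular value with the corresponding one for $g$. Minkowski's inequality and \eqref{e:mirsky} give $\sqrt\Lambda\le\sqrt{K_{\hN}(g)}+2\sqrt{2q-1}\,\varepsilon$. Hence $\Lambda\le336q^2\varepsilon+8(2q-1)\varepsilon^2\le352q^2\varepsilon$.
\end{proof}

\begin{theorem}\label{t:mom}
Fix $q\ge1$. Let $f_n=f_n^*\in L^2(Z^q)$, $\|f_n\|=1$ and $F_n=I_q^{\hN}(f_n)$. The following are equivalent:
\begin{itemize}
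\item[\rm(i)] each moment of $F_n$ is finite for large $n$ and converges to that of $\sigma$;
\item[\rm(ii)] $\varphi(F_n^4)\to2$, and $\limsup_n\int x^pd\nu_{f_n}<\infty$ for every $p>2$;
\item[\rm(iii)] $K_S(f_n)\to0$, and $\int x^pd\nu_{f_n}\to0$ for every $p>2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary \ref{c:ros}, the second condition in (ii) means that $\limsup_n\varphi(|F_n|^p)<\infty$ for all $p>2$. So (i) implies (ii). The converse follows from Theorem \ref{t:main}--(A) and uniform integrability. By \eqref{e:four}, $\varphi(F_n^4)\to2$ if and only if $K_S(f_n)\to0$ and $\int x^4d\nu_{f_n}\to0$. So (iii) implies (ii). The converse follows from H\"older's inequality, by interpolating between the exponent $4$ and either the exponent $2$ or an exponent larger than $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}--(B)]
All second moments equal $1$, so weak convergence to $\sigma$ is the same as convergence in $W_2$. By Theorem \ref{t:two}, it is equivalent to $\Lambda(f_n)\to0$. For $0<\varepsilon<1$,
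\[
\varepsilon^2\int_{(\varepsilon,\infty)}x^2d\nu_{f_n}\le\int(x^2\wedge x^4)\,d\nu_{f_n}\le q\varepsilon^2+\int_{(\varepsilon,\infty)}x^2d\nu_{f_n}.
\]
With \eqref{e:K}, this proves the first assertion. The second is part of Theorem \ref{t:mom}.
\end{proof}

\begin{remark}
For $f=f^*$ and an integer $m\geq1$, the number
\[
\int x^{2m}d\nu_f=\sum_{k=1}^q\int_Z\operatorname{Tr}\big[(B_k(f,t)B_k(f,t)^*)^m\big]dt
\]
is a sum of $q$ integrals of the kind that tameness keeps bounded. So a tamed sequence satisfies the second condition in (ii), and Theorem \ref{t:BP}--(A) follows after normalising the kernels.
\end{remark}

\section{Applications to transfer principles, and sharpness}\label{s:tr}

In this section all kernels are real and symmetric. We use some standard facts on the classical Poisson space; see \cite[Chapters 12 and 18--20]{LP} and \cite{DP}. Let $J_k$ be the projection onto the $k$th chaos, and let $D_tU$ be the increment of a functional $U$ when a point is added at $t$. If $U,V$ are polynomials in finitely many variables $\he(E)$, then
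\begin{equation}\label{e:energy}
\E\int_ZD_tU\,D_tV\,dt=\sum_{k\ge1}k\,\E[J_kU\,J_kV].
\end{equation}
For $Y=I_q^{\he}(f)$ one has $\E Y^2=q!\|f\|^2$ and $D_tY=qI_{q-1}^{\he}(f(t,\cdot))$. If $f$ is elementary, then $Y$ is such a polynomial, and $J_{2q}(Y^2)$ is the integral of the symmetrization of $f\otimes f$. In that case, by the computation in \cite[Section 5.2]{NP},
\begin{equation}\label{e:top}
\E[J_{2q}(Y^2)^2]=2(\E Y^2)^2+q!^2\sum_{k=1}^{q-1}\binom qk^2\|f\cont{k}f\|^2\ge2(\E Y^2)^2+q!^2K_S(f).
\end{equation}

\subsection{From classical to free integrals}

The first lemma compares the free and the classical fourth cumulants. The estimate on $D_tY$ behind it is due to D\"obler and Peccati \cite{DP}; see also \cite{DVZ,Zh}. We include the short derivation.

\begin{lemma}\label{l:comp}
If $Y=I_q^{\he}(f)$, then $q!^2K_{\hN}(f)\le4\chi_4(Y)$, where $\chi_4(Y)=\E Y^4-3(\E Y^2)^2$.
\end{lemma}

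\begin{proof}
Let $f$ be elementary. Since $D_t(Y^m)=(Y+D_tY)^m-Y^m$, one checks that
\[
(D_tY)^4=4D_t(Y^3)D_tY-3\big(D_t(Y^2)\big)^2.
\]
By \eqref{e:energy} and \eqref{e:top},
\[
\E\int_Z(D_tY)^4dt\le4q\,\E Y^4-6q\,\E[J_{2q}(Y^2)^2]\le4q\chi_4(Y)-6q\,q!^2K_S(f).
\]
On the other hand, $\E(D_tY)^2=q\,q!\|f(t,\cdot)\|^2$, and $\|B_k(f,t)\|_{(4)}\le\|f(t,\cdot)\|$ for every $k$ by symmetry. By Jensen's inequality,
\[
\E\int_Z(D_tY)^4dt\ge q^2q!^2\int_Z\|f(t,\cdot)\|^4dt\ge q\,q!^2\int x^4d\nu_f.
\]
The two displays prove the elementary case. In general, $I_q^{\he}(f^{(n)})$ is the conditional expectation of $Y$ given $\{\he(Q):Q\in\mathcal Q_n\}$ (see \cite[Section 2.2]{Zh}). Its fourth moment is thus at most $\E Y^4$, and Lemma \ref{l:four} concludes the proof.
\end{proof}

The second lemma is a known consequence of analyticity, by the argument of Pisier \cite{Pi}.

\begin{lemma}\label{l:proj}
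The projection $J_q$ is bounded on $L^6$.
\end{lemma}

\begin{proof}
By Mehler's formula, $T_s=\sum_ke^{-ks}J_k$ is a symmetric Markov semigroup. By Stein's theorem \cite[Chapter III, Theorem 1]{St}, such a semigroup extends to a holomorphic family of bounded operators on $L^p$, $1<p<\infty$, in the sector $|\arg z|<\frac\pi2(1-|2/p-1|)$. For $p=6$ the extension agrees with $\sum_ke^{-kz}J_k$, by analytic continuation in $L^2$. For large $s$ the segment $s+i[-\pi,\pi]$ lies in the sector, and
$J_q=(2\pi)^{-1}\int_{-\pi}^\pi e^{q(s+i\theta)}T_{s+i\theta}\,d\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}--(C)]
Assume that $Y_n=I_q^{\he}(f_n)$ converges weakly to $Y\sim\mathcal N(0,q!)$. Since $\E Y_n^2=\E Y^2$, the sequence $\{Y_n^2\}$ is uniformly integrable. For each fixed $c$, we have $\E\tau_c(Y_n)^6\to\E\tau_c(Y)^6\le\E Y^6$. Hence, if $c_n\to\infty$ slowly enough,
\[
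\sup_n\E\tau_{c_n}(Y_n)^6<\infty,\qquad\E\big(Y_n-\tau_{c_n}(Y_n)\big)^2\to0.
\]
Write $J_q\tau_{c_n}(Y_n)=I_q^{\he}(g_n)$. Then $\|f_n-g_n\|\to0$, so $I_q^{\he}(g_n)\wto Y$. By Lemma \ref{l:proj} this sequence is bounded in $L^6$, and therefore $\chi_4(I_q^{\he}(g_n))\to0$. Lemma \ref{l:comp} gives $K_{\hN}(g_n)\to0$. By Theorem \ref{t:main}--(A), applied to $g_n/\|g_n\|$, and by \eqref{e:W}, we conclude that $I_q^{\hN}(f_n)\wto\sigma$.

If $I_q^{\hN}(f_n)\wto\sigma$, then $K_S(f_n)\to0$ by Theorem \ref{t:main}--(B). For $q\ge2$, the Nualart--Peccati theorem \cite[Theorem 5.2.7]{NP} states that this is equivalent to $I_q^W(f_n)\wto\mathcal N(0,q!)$. For $q=1$ both properties always hold.
\end{proof}

The proof also shows that \eqref{e:lind} is exactly what must be added in order to reverse the second implication. By Theorem \ref{t:BP}--(B), the first implication cannot be reversed when $q\ge2$.

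\subsection{A family of kernels}

Fix $q\geq 1$. Let $E_1,\dots,E_n$ be disjoint bounded sets of measures $a_1,\dots,a_n>0$, which may depend on $n$. Put
\[
e_i=a_i^{-1/2}\ind_{E_i},\qquad f_n=\frac1{\sqrt n}\sum_{i=1}^ne_i^{\otimes q},\qquad F_n=I_q^{\hN}(f_n).
\]
For $1\le k\le q-1$, the non--zero singular values of $A_k(f_n)$ are $n$ copies of $n^{-1/2}$. For $t\in E_i$, the operator $B_k(f_n,t)$ has rank one and norm $(na_i)^{-1/2}$. Thus
\[
K_S(f_n)=\frac{q-1}n,\qquad\nu_{f_n}=q\sum_{i=1}^na_i\,\delta_{(na_i)^{-1/2}}.
\]

\noindent{\bf The exponent $1/2$ is optimal.} Take all $a_i=1$. Then $\varphi(F_n^4)-2=\Lambda(f_n)=(2q-1)/n$. In the proof of Lemma \ref{l:rec}, the component of degree $q$ of $r$ is $n^{-1/2}f_n$, so $\varphi(F_n^3)=n^{-1/2}$. Let $G_n$ be the Cauchy transform of $F_n$. By \eqref{e:G} at $z=i$, there is $c>0$ such that $|G_n(i)-w(i)|\ge cn^{-1/2}$ for large $n$. The function $x\mapsto(i-x)^{-1}$ is $1$--Lipschitz and has total variation $\pi$. Hence
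\[
\min\{W_2(F_n,\sigma),\,\pi\dK(F_n,\sigma)\}\ge cn^{-1/2}.
\]
So the square roots in Theorem \ref{t:main}--(A) and Theorem \ref{t:two} cannot be improved. For even $q$ the component of degree $q$ is $f_n\cont{q/2}f_n$, and the same argument applies to $I_q^S(f_n)$.

\medskip
\noindent{\bf The three modes of convergence differ.} Take $a_1=n^{-\gamma}$ and $a_2=\dots=a_n=1$. Then $\Lambda(f_n)\le3q/n$, so $F_n\wto\sigma$ for every $\gamma$. Moreover,
\[
\int x^pd\nu_{f_n}=q\,n^{(\gamma-1)p/2-\gamma}+q(n-1)n^{-p/2}.
\]
For $\gamma=3$, the fourth moment of $F_n$ tends to infinity. For $\gamma=3/2$ it tends to $2$, while the eighth moment tends to infinity by Corollary \ref{c:ros}.

\medskip
\noindent{\bf Gaussian limits do not transfer back.} Take all $a_i=1/n$. Then $K_S(f_n)\to0$, so $I_q^W(f_n)\wto\mathcal N(0,q!)$. But $\nu_{f_n}=q\delta_1$ violates \eqref{e:lind}, so $F_n$ does not converge weakly to $\sigma$.

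\section{Two postponed proofs}\label{s:proofs}

\subsection{Proof of Proposition \ref{p:trunc}}

We truncate one position at a time. The procedure is adapted from the successive singular value truncations used for tensor trains by Oseledets \cite{Os}.

Set $f_0=f$. Given $f_{k-1}$, where $1\le k\le q$, let
\[
T_t=B_k(f_{k-1},t),\qquad p_t=\ind_{[0,\lambda]}(|T_t|),\qquad p'_t=\ind_{[0,\lambda]}(|T_t^*|).
\]
These projections depend measurably on $t$, and $T_tp_t=p'_tT_t$. Define orthogonal projections $P_k$ and $P'_k$ of $L^2(Z^q)$ by
\[
B_k(P_kh,t)=B_k(h,t)\,p_t,\qquad B_k(P'_kh,t)=p'_t\,B_k(h,t),
\]
and set $f_k=P_kf_{k-1}=P'_kf_{k-1}$. The projection $P_k$ acts only on the last $k$ variables, in the sense that it is the tensor product of the identity with a projection of $L^2(Z^k)$. Likewise, $P'_k$ acts only on the first $q-k+1$ variables.

\medskip
\noindent{\it No singular value increases.} For $j\ge k$, the formula $f_k=P_kf_{k-1}$ shows that $A_j(f_k)$ and $B_j(f_k,t)$ are obtained from $A_j(f_{k-1})$ and $B_j(f_{k-1},t)$ by composing with a projection on the right. For $j<k$, the formula $f_k=P'_kf_{k-1}$ shows the same with a projection on the left. So no step increases any singular value of any of these operators. Step $k$ deletes the singular values of $B_k(f_{k-1},t)$ that exceed $\lambda$. Consequently, for all $i,k$ and almost all $t$,
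\[
s_i(A_k(f_q))\le s_i(A_k(f)),\qquad s_i(B_k(f_q,t))\le\lambda\wedge s_i(B_k(f,t)).
\]
Thus $f_q$ satisfies the required bounds on the norm, on $\beta$ and on $K_{\hN}$. Since $\theta(x)=x^2\ind_{\{x>\lambda\}}$ is non--decreasing on $[0,\infty)$, we also have
\begin{equation}\label{e:inc}
\|f_{k-1}-f_k\|^2=\int_Z\sum_i\theta\big(s_i(B_k(f_{k-1},t))\big)dt\le\int_Z\sum_i\theta\big(s_i(B_k(f,t))\big)dt.
\end{equation}

\noindent{\it The increments are orthogonal.} For $j>k$, the projections $P'_j$ and $P_k$ act on disjoint sets of variables, so they commute. Hence $f_j=P'_j\cdots P'_{k+1}f_k$ lies in the range of $P_k$ for every $j\ge k$, whereas $f_{k-1}-f_k$ lies in its kernel. The increments are therefore pairwise orthogonal, and summing \eqref{e:inc} gives $\|f-f_q\|^2\le\int\theta\,d\nu_f$.

Finally, take $g=(f_q+f_q^*)/2$. All four bounds are preserved, because $f=f^*$ and because $\|\cdot\|$, $\beta$ and $K_{\hN}^{1/4}$ are $*$--invariant seminorms.\qed

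\subsection{Proof of Proposition \ref{p:spec}}

For $g\in L^2(Z^m)$ and $h\in L^2(Z^k)$, where $1\le k\le m$, write $B_k(g)h=g\star_k^{k-1}h$. Then
\[
(B_k(g)h)(\cdot,t)=B_k(g,t)\,h(\cdot,t).
\]
So $B_k(g)$ is decomposable along the last variable. Its norm as a map from $L^2(Z^k)$ to $L^2(Z^{m-k+1})$, finite or not, is $\operatorname{ess\,sup}_t\|B_k(g,t)\|_{\op}$. By Fatou's lemma, this norm can be computed on $\mathscr E_k$. Let $\Id_j$ be the identity of $L^2(Z^j)$. For $h\in\mathscr E_n$, formula \eqref{e:prod} reads
\begin{equation}\label{e:act}
I_m(g)\,h=\sum_{k=0}^{m\wedge n}(A_k(g)\otimes\Id_{n-k})h+\sum_{k=1}^{m\wedge n}(B_k(g)\otimes\Id_{n-k})h.
\end{equation}

\noindent{\it Proof of {\rm(i)}.} Take $m=q$. For fixed $k$, the maps $A_k(g)\otimes\Id_{n-k}$, $n\ge k$, have orthogonal domains and orthogonal ranges. Their direct sum thus has norm at most $\|g\|$. In the same way, the direct sum of the maps $B_k(g)\otimes\Id_{n-k}$ has norm at most $\beta(g)$. With $C=(q+1)\|g\|+q\beta(g)$, we get $\|I_q(g)Y\|_2\le C\|Y\|_2$ whenever $Y$ is a finite sum of integrals of elementary kernels. These $Y$ form a weakly dense $*$--subalgebra of $\A$, so the inequality extends to all $Y\in\A$ by Kaplansky's density theorem. Taking $Y=\ind_{(C',\infty)}(|I_q(g)|)$ with $C'>C$ forces $Y=0$. This proves (i).

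\medskip
\noindent{\it Proof of {\rm(ii)}.} We isolate one order by subtracting two consecutive matrix blocks, as is done for free products in \cite{RX}. Let $X_{b,a}:L^2(Z^a)\to L^2(Z^b)$ be the block of left multiplication by $X$, so that $\|X_{b,a}\|_{\op}\le\|X\|_{\op}$. For $h\in\mathscr E_a$, the operator $I_a(h)$ is bounded, and so $XI_a(h)=\sum_mI_m(g_m)I_a(h)$ in $L^2(\varphi)$. Collecting the terms of degree $b$ in \eqref{e:act}, we find that on $\mathscr E_a$
\[
X_{b,a}=\sum_{j=0}^{a\wedge b}A_{a-j}(g_{a+b-2j})\otimes\Id_j+\sum_{j=0}^{(a\wedge b)-1}B_{a-j}(g_{a+b-2j-1})\otimes\Id_j.
\]
For $a,b\ge1$, the terms with $j\ge1$ add up to $X_{b-1,a-1}\otimes\Id_1$. Take $a=k$ and $b=q-k+1$, where $1\le k\le q$. Then
\[
A_k(g_{q+1})+B_k(g_q)=X_{b,a}-X_{b-1,a-1}\otimes\Id_1,
\]
and the right side has norm at most $2\|X\|_{\op}$. In particular, $B_k(g_q)$ is bounded, and the identity holds on all of $L^2(Z^k)$.

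It remains to discard the term $A_k(g_{q+1})$, which is compact. For $y\in\R^d$, let $M_y$ be multiplication by $e^{iy\cdot t}$, where $t$ is the last variable. Fix $h\in L^2(Z^k)$. By the Riemann--Lebesgue lemma, $M_yh\to0$ weakly as $|y|\to\infty$. Hence
\[
\|B_k(g_q)h\|=\|B_k(g_q)M_yh\|\le2\|X\|_{\op}\|h\|+\|A_k(g_{q+1})M_yh\|\longrightarrow2\|X\|_{\op}\|h\|.
\]
This holds for every $k$, so $\beta(g_q)\le2\|X\|_{\op}$.\qed

\end{document}
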